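\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{geneq}{The General Equation}
\newtheorem*{qgeneq}{The Quantum General Equation}
\newtheorem*{rules}{The Feynman Rules}
\newtheorem*{outline}{Outline of the Paper}

\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\langle #1\rangle}
\newcommand{\meas}{Dy\,\text{\textit{\DJ}}q\;}
\newcommand{\mm}{\mathfrak m}

\title{The Graphical Calculus for Microformal Morphisms\\ by Cancellation of Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
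\maketitle

\begin{abstract}
Pullbacks, compositions and coordinate transformations of Voronov's thick morphisms are given by a formal critical value, which Swerdlow expanded as a sum over white-leaved bipartite trees. We give a short proof of this expansion. The sum over trees can be formed at any base point, and a single cancellation shows that it does not depend on the point. At the critical point every leaf has weight zero, so only the critical value survives. At the unperturbed point the sum is Swerdlow's expansion. We also derive the quantum expansion directly from the Leibniz rule, and extend both arguments to supermanifolds.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

The thick, or microformal, morphisms of Th.~Voronov \cite{V1,V2} generalise smooth maps and act on functions by nonlinear formal pullbacks. Their pullbacks, compositions and coordinate transformations all require the critical value of a function of the form
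\[
A(q,y)=S(q)+G(y)-y^aq_a .
\]
Swerdlow \cite[Proposition 1.4]{Sw} showed that this value is a sum over bipartite trees whose leaves are all white. For quantum thick morphisms the critical value is replaced by an oscillatory integral, and the trees by connected graphs \cite[Proposition 2.6]{Sw}. In this paper we prove both expansions from the definitions.

Tree formulas for critical values have a long history. The proof in \cite{Sw} follows Cattaneo, Dherin and Felder \cite{CDF}. It expands the critical point over rooted trees, substitutes the result into the three terms of $A$, and recombines them using the fact that a tree has one more vertex than it has edges. The same Euler relation underlies the treatment of the Legendre transform by Jackson, Kempf and Morales \cite{JKM}. Wright \cite{Wr} obtains an unrooted tree formula from the rooted inversion formula of Bass, Connell and Wright. A second method shows, by cutting an edge, that the tree sum solves a Hamilton--Jacobi equation. One then shows that the critical value solves the same equation and appeals to uniqueness; see Wieczerkowski \cite{Wi} and, for the related Burgers equation, Zhao \cite{Z}. A third method takes the classical limit of the Feynman expansion by stationary phase \cite{E}.

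Our proof needs only one linear identity. We form the tree sum with the derivatives of $A$ at a variable point $(q,y)$, and differentiate it in $y$. The term in which a black leaf is differentiated cancels the term in which that leaf is absent and its neighbour is differentiated. The same happens in $q$ with the colours exchanged. So the sum is constant, and the theorem follows by evaluating it at two points. The critical point is never expanded or differentiated, and no two series of trees are multiplied or composed. The argument also accounts for the condition on the leaves: the unperturbed point satisfies one of the two critical point equations, and that equation removes the black leaves.

The principle behind the proof is familiar in physics, where an expansion about a ``wrong vacuum'' is known to resum to the correct vacuum energy \cite{DNPS}. Zhou's repeated completion of the square \cite{Zhou} is in the same spirit. The relation between differentiating a tree and attaching a leaf to it is also well known, and is used for instance in \cite{Wr}. Our contribution is to prove the independence of the base point directly and to make it the whole proof, an argument we have not found in the literature. For the quantum expansion we claim no new idea. We use the usual Wick expansion and exponential formula (see \cite{E}), with graphs encoded as matrices as in \cite{DBHPS}. This removes the Fa\`a di Bruno formula and the counting of symmetries from the proof in \cite{Sw}.

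\begin{outline}\normalfont
Section \ref{sec:cl} treats classical thick morphisms. After the definitions and a model calculation, the expansion is stated in section \ref{sec:rules} and proved in section \ref{sec:proof}. Section \ref{sec:qu} treats the quantum case. The final discussion covers the classical limit, non-symmetric coefficients and supermanifolds, and ends with a calculation of the one-loop term.
\end{outline}

\section{The Calculus for Classical Thick Morphisms}\label{sec:cl}

\subsection{Preliminaries}\label{sec:prelim}

In local coordinates, a thick morphism from $M_1$ to $M_2$ is specified by a generating function $S(x,q)$. This is smooth in the coordinates $x$ of $M_1$ and formal in the momenta $q$ conjugate to the coordinates $y$ of $M_2$. The operations on thick morphisms are special cases of the following problem, in which $x$ is a suppressed parameter. We write $\partial^a=\partial/\partial q_a$ and $\partial_a=\partial/\partial y^a$, and sum over repeated indices.

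\begin{geneq}
Let $S(q)=S_0+\varphi^aq_a+S^{ab}q_aq_b+\cdots$ be a formal power series with symmetric coefficients, and let $G(y)$ be a smooth function on $\mathbb R^d$. Put
\[
A(q,y)=S(q)+\lambda G(y)-y^aq_a ,
\]
where the formal variable $\lambda$ records the order in $G$. Find $R(S,G)=A(\bar q,\bar y)$, where $(\bar q,\bar y)$ is the formal solution of
\begin{equation}\label{eq:crit}
\partial^aA=\partial^aS(q)-y^a=0,\qquad \partial_aA=\lambda\,\partial_aG(y)-q_a=0 .
\end{equation}
\end{geneq}

Let $K$ be a commutative $\mathbb Q$-algebra containing the coefficients of $S$ and the derivatives of $G$ at $\varphi$, so that any dependence on parameters is absorbed into $K$. We replace $G$ by its Taylor series at $\varphi$ and work in $K[[\lambda,q,y-\varphi]]$. Let $\mm$ be the ideal generated by $\lambda$, the $q_a$ and the $y^a-\varphi^a$. The map $q\mapsto\lambda\,(\partial_aG)(\partial S(q))$ is a $\lambda$-adic contraction, so \eqref{eq:crit} has exactly one solution with $\bar q_a$ and $\bar y^a-\varphi^a$ in $\lambda K[[\lambda]]$.

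\subsection{A Model Calculation}

Take $d=1$ and $G(y)=by$. Then $\bar q=\lambda b$ and $R(S,G)=S(\lambda b)$, so the expansion we want is Taylor's formula. A classical proof of that formula considers
\[
\sum_{k\ge0}\frac{1}{k!}\,S^{(k)}(q)\,(\lambda b-q)^k .
\]
The derivative of this sum in $q$ telescopes to zero. Its value at $q=\lambda b$ is $S(\lambda b)$, and its value at $q=0$ is the Taylor series. Picture the $k$th term as a black vertex $S^{(k)}(q)$ joined to $k$ white leaves, each carrying the factor $\lambda b-q=\partial A/\partial y$. The telescoping then matches the removal of a leaf with an extra derivative on its neighbour. We will see that this works for all trees.

\subsection{Trees and Feynman Rules}\label{sec:rules}

\begin{definition}
A bipartite graph $\gamma$ of type $(n,m)$ has $n$ numbered black vertices, $m$ numbered white vertices, and $k_{vw}\ge0$ indistinguishable edges between each black vertex $v$ and white vertex $w$. It is thus the same thing as an $n\times m$ matrix of nonnegative integers. Degrees count edges with multiplicity, and a leaf is a vertex of degree one. A graph is white-leaved if it has no black leaf. A tree is a connected graph without cycles, where a double edge counts as a cycle.
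\end{definition}

Let $T$ be the set of trees and $T^\circ$ the subset of white-leaved trees. Both contain the one-vertex trees $\bullet$ and $\circ$. In any sum over graphs, $(n,m)$ denotes the type of the graph. The group $\mathfrak S_n\times\mathfrak S_m$ acts by renumbering. We write $\sym(\gamma)$ for the stabiliser of $\gamma$, and use square brackets for sets of orbits. The orbit of $\gamma$ has $n!\,m!/|\sym(\gamma)|$ elements, so a sum over numbered graphs with coefficients $1/(n!\,m!)$ equals the sum over orbits with coefficients $1/|\sym(\gamma)|$.

\begin{rules}
Give each edge of $\gamma$ an index. A vertex whose edges have indices $a_1,\dots,a_k$ receives the factor
\[
\partial^{a_1}\cdots\partial^{a_k}S(0)=k!\,S^{a_1\dots a_k}\ \text{ if it is black},\qquad
\partial_{a_1}\cdots\partial_{a_k}G(\varphi)\ \text{ if it is white}.
\]
The term $\term\gamma$ is the product of these factors, summed over all indices and divided by $\prod_{v,w}k_{vw}!$. For a tree this divisor is $1$.
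\end{rules}

These are the rules of \cite{Sw}, and the following is the classical expansion proved there.

\begin{proposition}\label{prop:cl}
As formal power series in $\lambda$,
\begin{equation}\label{eq:main}
R(S,G)=\sum_{t\in T^\circ}\frac{\lambda^m}{n!\,m!}\term t=\sum_{t\in[T^\circ]}\frac{\lambda^m}{|\sym(t)|}\term t .
\end{equation}
\end{proposition}

\begin{example}\normalfont
Write $G_{a\dots b}$ for $\partial_a\cdots\partial_bG(\varphi)$. Up to renumbering there are five white-leaved trees with $m\le3$, and they give
\[
R=S_0+\lambda G(\varphi)+\lambda^2S^{ab}G_aG_b+\lambda^3\bigl(S^{abc}G_aG_bG_c+2S^{ab}S^{cd}G_aG_{bc}G_d\bigr)+O(\lambda^4).
\]
\end{example}

\subsection{Solving the General Equation}\label{sec:proof}

We apply the Feynman rules to $A$ itself, at a variable point.

\begin{definition}
For $t\in T$, define $A_t(q,y)$ in the same way as $\term t$, but with the factor $\partial^{a_1}\cdots\partial^{a_k}A(q,y)$ at a black vertex and $\partial_{a_1}\cdots\partial_{a_k}A(q,y)$ at a white vertex. In particular $A_\bullet=A_\circ=A$. Put
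\[
F(q,y)=A(q,y)+\sum_{t\in T\setminus\{\bullet,\circ\}}\frac{A_t(q,y)}{n!\,m!}.
\]
\end{definition}

The term $-y^aq_a$ does not survive two derivatives of the same kind. So in a tree with at least one edge the factors are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
 & \text{leaf} & \text{degree }k\ge2\\ \hline
\text{black} & \partial^aS(q)-y^a & \partial^{a_1}\cdots\partial^{a_k}S(q)\\
\text{white} & \lambda\,\partial_aG(y)-q_a & \lambda\,\partial_{a_1}\cdots\partial_{a_k}G(y)
\end{array}
\end{equation}
All of these lie in $\mm$, except possibly those of black non-leaves. There are fewer black non-leaves than white vertices: fix a white vertex, and assign to each black non-leaf a neighbour farther from it, which is an injective assignment. Hence more than half of the factors of $A_t$ lie in $\mm$. The sum $F$ therefore converges $\mm$-adically, and may be differentiated term by term and regrouped.

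\begin{lemma}\label{lem:const}
The series $F$ does not depend on $q$ or $y$.
\end{lemma}

\begin{proof}
Regard the term $A$ as $A_\circ$, so that $F$ is a sum over all trees other than $\bullet$. By the Leibniz rule,
\[
\partial_cF=\sum_{t\ne\bullet}\ \sum_{u\text{ a vertex of }t}\frac{A_{t,u}}{n!\,m!},
\]
where $A_{t,u}$ is $A_t$ with $\partial_c$ applied to the factor at $u$. By \eqref{eq:table}, a black non-leaf contributes zero. Let $v$ be a black leaf with neighbour $w$. Differentiation turns the factor at $v$ into $-\delta^a_c$, and summing over $a$ turns the derivative $\partial_a$ at $w$ into $\partial_c$. Thus
\begin{equation}\label{eq:cancel}
A_{t,v}=-A_{t-v,\,w},
\end{equation}
where $t-v$ is $t$ with the leaf deleted and the remaining black vertices renumbered in order. A tree $t'$ of type $(n,m)$ with a chosen white vertex $w$ arises in this way from exactly $n+1$ pairs $(t,v)$, one for each number that the new leaf can be given. The total coefficient of $A_{t',w}$ is therefore
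\[
\frac1{n!\,m!}-\frac{n+1}{(n+1)!\,m!}=0 .
\]
So $\partial_cF=0$. Exchanging the colours, and regarding $A$ as $A_\bullet$, gives $\partial^cF=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cl}]
By the lemma, $F(\bar q,\bar y)=F(0,\varphi)$.

At $(\bar q,\bar y)$ all leaf factors vanish, by \eqref{eq:crit}. Every tree with an edge has a leaf, so $F(\bar q,\bar y)=A(\bar q,\bar y)=R(S,G)$.

At $(0,\varphi)$ the factor of a black leaf vanishes. The other entries of \eqref{eq:table} become those of the Feynman rules, with one $\lambda$ for each white vertex. Also $A(0,\varphi)=\term\bullet+\lambda\term\circ$. So $F(0,\varphi)$ is the sum in \eqref{eq:main}.
\end{proof}

\subsection{Pullbacks, Compositions and Coordinate Transformations}\label{sec:apps}

The three operations are obtained from the general equation by the following choices \cite{V2,Sw}.
\[
\begin{array}{l|c|c|c}
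 & S(q) & G(y) & R(S,G)\\ \hline
\text{pullback} & S(x,q) & g(y) & \Phi^*[g](x)\\
\text{composition} & S_{21}(x,q) & S_{32}(y,r) & S_{31}(x,r)\\
\text{change of coordinates} & S(x(x'),q) & y^{a'}(y)\,q_{a'} & S'(x',q')
\end{array}
\]
Proposition \ref{prop:cl} applies to each row, and $\term t$ is linear in the function placed at each white vertex. In the last row, each white vertex thus contributes one factor $q_{a'}$. In the middle row, expanding $S_{32}$ in $r$ amounts to choosing a degree in $r$ at each white vertex. This gives the white-weighted trees of \cite{Sw}, whose symmetries are the renumberings that preserve these degrees.

\section{The Calculus for Quantum Thick Morphisms}\label{sec:qu}

\subsection{Preliminaries}

Put $\eps=\hbar/i$. The operations on quantum thick morphisms \cite{V2,V3} lead to the following problem.

\begin{qgeneq}
With $S$, $G$ and $A$ as before, and $\text{\textit{\DJ}}q=(2\pi\hbar)^{-d}Dq$, find
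\[
I(S,G)=\int\meas e^{A(q,y)/\eps}.
\]
\end{qgeneq}

Write $S=S_0+\varphi^aq_a+S^+(q)$ and $G=G(\varphi)+G^+(y)$. Since $S^+$ is a formal series, the integral is understood by expanding $e^{S^+/\eps}$ and integrating term by term. Put $D=\partial^a\partial_a$. For $f=q_{a_1}\cdots q_{a_k}h(y)$ we have
\begin{equation}\label{eq:fourier}
\int\meas e^{(\varphi^a-y^a)q_a/\eps}f(q,y)=(e^{\eps D}f)(0,\varphi),
\end{equation}
because both sides equal $\eps^k\partial_{a_1}\cdots\partial_{a_k}h(\varphi)$, the left side by Fourier inversion. Hence
\begin{equation}\label{eq:J}
I(S,G)=e^{(S_0+\lambda G(\varphi))/\eps}\,J,\qquad
J=e^{\eps D}\Bigl(e^{S^+(q)/\eps}\,e^{\lambda G^+(y)/\eps}\Bigr)\Big|_{q=0,\ y=\varphi}.
\end{equation}

\subsection{Solving the Quantum General Equation}

Let $\Gamma^\circ$ be the set of connected white-leaved graphs. A connected graph $\gamma$ with $E$ edges has $b_\gamma=E-n-m+1$ loops.

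\begin{proposition}\label{prop:qu}
The integral has the expansion
\[
I(S,G)=\exp\Biggl(\frac i\hbar\sum_{\gamma\in[\Gamma^\circ]}\frac{\lambda^m}{|\sym(\gamma)|}\Bigl(\frac\hbar i\Bigr)^{b_\gamma}\term\gamma\Biggr).
\]
\end{proposition}

\begin{proof}
Expand the two inner exponentials in $J$. In the term $(S^+)^n(G^+)^m$, give each factor its own variables, $q_{(v)}$ or $y_{(w)}$. By the Leibniz rule, $D$ acts as $\sum_{v,w}D_{vw}$, where $D_{vw}=\partial^a_{(v)}\partial_{a\,(w)}$. These operators commute, so
\[
J=\sum_{n,m\ge0}\frac{\lambda^m\eps^{-n-m}}{n!\,m!}\ \prod_{v,w}\Biggl(\sum_{k\ge0}\frac{(\eps D_{vw})^k}{k!}\Biggr)\prod_{v=1}^nS^+(q_{(v)})\prod_{w=1}^mG^+(y_{(w)})\,\Bigg|_{q_{(v)}=0,\ y_{(w)}=\varphi}.
\]
To multiply out the first product is to choose a matrix $(k_{vw})$, that is, a graph $\gamma$. Call $\gamma$ admissible if its black vertices have degree at least two and its white vertices have degree at least one. The chosen term evaluates to $\eps^E\term\gamma$ if $\gamma$ is admissible, and to zero otherwise. Thus
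\[
J=\sum_{\gamma\text{ admissible}}\frac{U(\gamma)}{n!\,m!},\qquad U(\gamma)=\lambda^m\eps^{E-n-m}\term\gamma ,
\]
where the empty graph contributes $1$. Since $E\ge2n$, only finitely many graphs contribute to each monomial in $\lambda$ and $\eps$, and the sum lies in $K((\eps))[[\lambda]]$.

Let $C$ be the part of this sum coming from nonempty connected graphs. A graph with $r$ ordered components is a list of $r$ connected graphs, of types $(n_j,m_j)$, together with one of the $n!\,m!/\prod_jn_j!\,m_j!$ ways of distributing the vertex numbers. As $U$ is multiplicative, the graphs with $r$ components contribute $C^r/r!$. So $J=e^C$.

The graphs in $C$ are those of $\Gamma^\circ\setminus\{\bullet,\circ\}$, and for them $E-n-m=b_\gamma-1$. The prefactor in \eqref{eq:J} supplies the terms of $\bullet$ and $\circ$.
\end{proof}

\subsection{Quantum Pullbacks, Compositions and Coordinate Transformations}

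Make the choices of section \ref{sec:apps}, now with coefficients that may be power series in $\hbar$. Then $I(S,G)$ is, respectively, the pullback of $e^{ig/\hbar}$, the function $e^{iS_{31}/\hbar}$, or the function $e^{iS'/\hbar}$. Proposition \ref{prop:qu} gives its exponent, which is expanded in $r$ or $q'$ as before.

\addcontentsline{toc}{section}{Discussion and Example Calculation}
\section*{Discussion and Example Calculation}

\subsection*{The Classical Limit}

A connected graph has $b_\gamma=0$ exactly when it is a tree. The two propositions, which were proved independently, therefore show that $\eps\log I(S,G)$ reduces to $R(S,G)$ at $\hbar=0$.

\subsection*{Non-Symmetric Coefficients}

The proofs use only the derivatives of $S$. If its coefficients are not symmetric, they hold unchanged with the black factor $\partial^{a_1}\cdots\partial^{a_k}S(0)=\sum_{\sigma\in\mathfrak S_k}S^{a_{\sigma(1)}\dots a_{\sigma(k)}}$, which is a sum over the orderings of the edges at the vertex.

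\subsection*{The Super Case}

Let $K$ be supercommutative, let $y^a$ and $q_a$ have parity $\tilde a$, and let $S$ and $G$ be even. Use left derivatives and put $\partial^a=(-1)^{\tilde a}\partial/\partial q_a$, so that \eqref{eq:crit} keeps its form. Give each vertex $u$ its own copy of the variables, and define
\[
\term\gamma=\prod_{v,w}\frac{D_{vw}^{k_{vw}}}{k_{vw}!}\prod_vS(q_{(v)})\prod_wG(y_{(w)})\Big|_{(0,\varphi)},\qquad
A_t=\prod_{v,w}D_{vw}^{k_{vw}}\prod_uA(q_{(u)},y_{(u)})\Big|_{(q,y)} ,
\]
where the bar sets all copies equal to the indicated point. In the even case these are the earlier definitions. In general they fix all the signs, and we use them in place of the pictorial sign rule of \cite{Sw}. Every operator and function in these products is even, so the terms are invariant under renumbering and multiplicative over components.

Only \eqref{eq:cancel} and \eqref{eq:fourier} need to be checked again. Adjoin constants $\xi^c$ and $\xi_c$ of parity $\tilde c$, and in Lemma \ref{lem:const} use the even derivations $X=\xi^c\partial_c$ and $Y=\xi_c\,\partial/\partial q_c$. Let $f$ be an even function that does not involve the variables of the leaf. For a black leaf $v$ and for a white leaf $w$ we have, respectively,
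\[
X_{(v)}D_{vw}\bigl(A_{(v)}f\bigr)=-\xi^a\partial_{a\,(w)}f=-X_{(w)}f,\qquad
Y_{(w)}D_{vw}\bigl(fA_{(w)}\bigr)=-\bigl(\partial^a_{(v)}f\bigr)\xi_a=-Y_{(v)}f .
\]
This is \eqref{eq:cancel} for both colours. With the measure normalised for Fourier inversion, \eqref{eq:fourier} holds when $f$ does not depend on $q$. On either side a left factor $q_a$ may be replaced by $\eps\partial_a$, by integration by parts on the left and by $[D,q_a]=\partial_a$ on the right. So \eqref{eq:fourier} holds in general, and both propositions hold on supermanifolds.

\subsection*{Example Calculation}

We return to the even case. Deleting a leaf preserves connectedness, the number of loops and $\prod k_{vw}!$. The proof of Lemma \ref{lem:const} therefore applies to the sum over connected graphs with a fixed number $b\ge1$ of loops. This sum converges, since counting edges shows that there are at most $m+b-1$ black non-leaves. Its value at $(0,\varphi)$ is the coefficient of $\eps^b$ in $\eps\log I(S,G)$, and we may compute it at $(\bar q,\bar y)$ instead, where only leafless graphs remain.

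For $b=1$ these graphs are the cycles with $k$ vertices of each colour. Such a cycle has coefficient $1/(2k)$, coming from the double edge if $k=1$ and from its symmetries if $k\ge2$. With $M^a{}_c=\lambda\,\partial^a\partial^eS(\bar q)\,\partial_e\partial_cG(\bar y)$, the whole one-loop term is therefore the familiar determinant
\[
\sum_{k\ge1}\frac{\tr M^k}{2k}=-\tfrac12\log\det(1-M).
\]
Inserting $\bar q_a=\lambda G_a+O(\lambda^2)$ and $\bar y^a=\varphi^a+2\lambda S^{ab}G_b+O(\lambda^2)$ gives
\[
\lambda S^{ab}G_{ab}+\lambda^2\bigl(3S^{abc}G_{ab}G_c+2S^{ab}S^{cd}G_{abc}G_d+S^{ab}S^{cd}G_{ac}G_{bd}\bigr)+O(\lambda^3).
\]
These are the terms of the four white-leaved one-loop graphs with at most two white vertices.

\end{document}
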